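\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\bf Proof}.\ }
\newcommand{\eop}{\hfill$\square$\vspace{.3cm}}
\newcommand{\Us}{U^{\#}}

\begin{document}
\title{Every projective plane of Lenz--Barlotti class I.6\\
has an elation of order two\footnote{2020 Mathematics Subject
Classification: 51A35, 51A10, 20E42, 20B22.
Key words and phrases. Projective planes, Lenz--Barlotti classification,
homologies, elations, Fano subplanes, Moufang sets.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A projective plane has {\em Lenz--Barlotti class I.6} if, for some flag
$(P,L)$, the pairs $(Q,x)$ for which the plane is $(Q,x)$-transitive
form a bijection between the points $Q\neq P$ of $L$ and the lines
$x\neq L$ through $P$. No finite plane has this class, and the
existence of an infinite one has been undecided since 1957.
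We prove, with no finiteness assumption, that a plane of class I.6
has no homology of order 2, and that its elations form an
elementary abelian group of order 2 or 4. In particular, the plane is
covered by Fano subplanes. We also prove that if its homology groups are
periodic or solvable, then they are elementary abelian 3-groups.

These results do not decide the existence problem.
The two cases that remain are described at the end.
\end{abstract}

\section{Homologies and the Lenz--Barlotti classification}

Let $\Pi$ be a projective plane. A {\em perspectivity} with center $Q$
and axis $x$ is a collineation that fixes all lines through $Q$ and all
points of $x$. It is an {\em elation} if $Q$ lies on $x$, and a
{\em homology} otherwise. The plane is {\em $(Q,x)$-transitive} if
these perspectivities act transitively on the points of each line
$y \neq x$ through $Q$, apart from $Q$ and $x\cap y$.
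Lenz~\cite{lenz} and Barlotti~\cite{barl} classified projective planes
by the set of pairs $(Q,x)$ with this property; see~\cite[Section 3.1]{demb}.

Let $P$ be a point on a line $L$, and let $X$ be the set of lines
through $P$ other than $L$. The plane has {\em class I.6} if, for a
suitable flag $(P,L)$, there is a bijection
\[
X\rightarrow L\setminus\{P\},\qquad x\mapsto P_x,
\]
such that $\Pi$ is $(Q,x)$-transitive exactly for the pairs $(P_x,x)$
with $x\in X$. We write $U_x$ for the group of homologies with center
$P_x$ and axis $x$. These groups are conjugate to one another.

Finite planes of this class were studied by J\'onsson~\cite{jons}
and L\"uneburg~\cite{lune}, and Yaqub~\cite{yaqu} completed the proof that
there are none. Class I.6 is the one class for which it is not known
whether any plane, finite or infinite, belongs to it. The question was
recently restated by Banakh~\cite[Problem 50.6.1]{bana}.

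We do not answer this question, but we prove three restrictions
that hold for every plane of class I.6.
First, no homology has order 2 (Theorem~\ref{th:inv}).
Second, there are exactly one or three nontrivial elations, each of
order 2 (Theorem~\ref{th:ela}). This excludes every plane that has no
Fano subplane, and hence every ordered plane.
Third, the groups $U_x$ are either elementary abelian 3-groups, or
perfect groups with trivial center that contain elements of infinite
order (Theorem~\ref{th:abel}).

The proofs use the action on $X$. A {\em Moufang set} is a set $X$
with a family of permutation groups $U_x$, $x\in X$, which is invariant
under conjugation by each of its members, and in which $U_x$ fixes $x$ and
is sharply transitive on the other elements. The groups $U_x$ are
its {\em root groups}. We shall see that a plane of class I.6 gives a
{\em special} Moufang set, in the sense of Timmesfeld~\cite{timm}.
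Special Moufang sets were studied by De Medts and Segev~\cite{ds} and
by De Medts, Segev, and Tent~\cite{dst}, and the four results that we
quote about them are stated in Section 2.
They have not been classified, and it is an open conjecture that their
root groups are abelian. We do not assume this conjecture. In its place
we use a property that comes from the plane: the elements that
interchange two given lines of $X$ in the standard way, together
with two further maps, form a sharply transitive set of bijections
between these lines (Lemma~\ref{le:sharp}).

\section{Five lemmas}

From now on $\Pi$ is a plane of class I.6. Maps act on the right.
Planes of order at most 4 are Desarguesian, so $|X|\geq 5$.
Points not on $L$ are called {\em affine}, and $F_x$ is the set of affine
points on the line $x\in X$. The group $U_x$ is sharply transitive on
$X\setminus\{x\}$.

Every collineation $g$ permutes the pairs $(P_x,x)$.
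It therefore fixes $P$ and $L$, and
\begin{equation}\label{eq:equi}
P_xg=P_{xg},\qquad g^{-1}U_xg=U_{xg}\qquad\text{for all $x\in X$.}
\end{equation}
Let $T$ be the group of elations with center $P$ and axis $L$.
Its nontrivial elements fix no affine point.
By~(\ref{eq:equi}), a collineation lies in $T$ if and only if it acts
trivially on $X$, and also if and only if it acts trivially on $L$.
The group $T$ normalizes $U_x$, and $U_x$ is faithful on $X$, so
$T$ centralizes $U_x$.

Every perspectivity lies in $T$ or in some $U_x$. Indeed, a
perspectivity with center $P$ or axis $L$ lies in $T$. Any other
perspectivity fixes $P$ and $L$, and so has an axis $x\in X$. It fixes
the point $P_x$, which is not on the axis and must be the center.

For $x,y\in X$, let
\[
\tau_{xy}:F_x\rightarrow F_y
\]
be the projection from $P_x$. For every collineation $g$ and every
$p\in F_x$ we have
\begin{equation}\label{eq:tau}
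p\tau_{xy}g=pg\tau_{xg,yg}.
\end{equation}

\begin{lemma}\label{le:sigma}
There is an elation $\sigma\in T$, $\sigma\neq 1$, that commutes with all
collineations and satisfies
\[
p\sigma=p\tau_{xy}\tau_{yx}
\]
for all $x\neq y$ in $X$ and all $p\in F_x$.
\end{lemma}

\pf
Let $u\in U_x$. Since $u$ fixes $F_x$ pointwise, (\ref{eq:tau}) gives
\[
p\tau_{xy}\tau_{yx}=p\tau_{xy}\tau_{yx}u=p\tau_{x,yu}\tau_{yu,x}.
\]
Hence $p\tau_{xy}\tau_{yx}$ does not depend on $y\neq x$. This defines a
permutation $\sigma$ of the affine points, which preserves each $F_x$.
By~(\ref{eq:tau}) it commutes with all collineations. Moreover,
\[
p\sigma\tau_{xy}=p\tau_{xy}\tau_{yx}\tau_{xy}=p\tau_{xy}\sigma,
\]
so $\sigma$ maps the line joining $p$ and $P_x$ onto the line joining
$p\sigma$ and $P_x$. Every line not through $P$ has this form.
Therefore $\sigma$ extends to a collineation in $T$.
If $p\sigma=p$, then the line joining $p$ and $p\tau_{xy}$ contains
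both $P_x$ and $P_y$, which is impossible.
\eop

The next lemma rests on Baer's observation~\cite{baer} that every point
lies on a fixed line of an involution.

\begin{lemma}\label{le:baer}
Let $g$ be a collineation of order $2$ that is not in $T$.
If $g$ fixes $x\in X$, then $g$ fixes a point of $F_x$.
\end{lemma}

\pf
Choose an affine point $q$ on a line of $X$ that is moved by $g$.
The line $\ell$ joining $q$ and $qg$ is fixed by $g$ and does not pass
through $P$. It meets $L$ in a fixed point $P_y$.
By~(\ref{eq:equi}), $g$ fixes $y$, and hence the affine point
$p=\ell\cap y$. By~(\ref{eq:tau}), $g$ fixes $p\tau_{yx}$.
\eop

Choose two lines of $X$ and call them $0$ and $\infty$. Put
\[
U=U_\infty,\qquad \Us=U\setminus\{1\},\qquad \Omega=F_0\cup F_\infty.
\]
We call $F_0$ and $F_\infty$ the two {\em halves} of $\Omega$.
A collineation is {\em even} if it fixes $0$ and $\infty$, and {\em odd}
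if it interchanges them. Let $\tau$ be the permutation of $\Omega$ that
equals $\tau_{0\infty}$ on $F_0$ and $\tau_{\infty0}$ on $F_\infty$.
On $\Omega$ we have $\tau^2=\sigma$, and $\tau$ commutes with all even and
odd collineations.

For $a\in\Us$ there is exactly one pair $v,w\in U_0$ for which $vaw$
is odd. It is determined by $\infty v=0a^{-1}$ and $0aw=\infty$. We put
\[
\mu_a=vaw.
\]
The uniqueness shows that $\mu_{a^{-1}}=\mu_a^{-1}$.

\begin{lemma}\label{le:sharp}
Let $p\in\Omega$. The points
\[
p\tau,\qquad p\tau^{-1},\qquad p\mu_a\quad(a\in\Us)
\]
are pairwise distinct, and they make up the half of $\Omega$ that does
not contain $p$.
\end{lemma}

\pf
Since $\tau$ commutes with every $\mu_a$, we may assume that $p\in F_0$.
Let $\ell$ be the line joining $p$ and $P_\infty$. For $x\in X$, let
$\varphi(x)$ be the projection of $\ell\cap x$ from $P_0$ into $F_\infty$.
Then $\varphi:X\rightarrow F_\infty$ is a bijection, with
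$\varphi(0)=p\tau$ and $\varphi(\infty)=p\tau^{-1}$.

Let $\mu_a=vaw$. The homology $v$ fixes $p$. The homology $a$ has center
$P_\infty$, so it sends $p$ to $\ell\cap 0a$. The homology $w$ has center
$P_0$ and sends the line $0a$ to $\infty$. Thus $p\mu_a=\varphi(0a)$.
\eop

In particular, $\mu_a=\mu_b$ only if $a=b$.
If $g$ is even or odd and $a\in\Us$, we define $a*g\in\Us$ by
\[
0(a*g)=0ag.
\]
For even $g$ we have $a*g=g^{-1}ag$, so $g$ acts as an automorphism of $U$.
Two odd collineations differ by an even one. Hence, for distinct
$a,b\in\Us$, the element
\[
d(a,b)=\left((a*g^{-1})(b*g^{-1})^{-1}\right)*g
\]
is the same for all odd $g$.

\begin{lemma}\label{le:ident}
Let $a\in\Us$ and $w=\mu_a^{-1}a\mu_a$. Then
\begin{equation}\label{eq:braid}
\mu_a=awa=waw.
\end{equation}
If $g$ is even, then $g^{-1}\mu_ag=\mu_{a*g}$. If $g$ is odd, then
\begin{equation}\label{eq:special}
g^{-1}\mu_ag=\mu_{a^{-1}*g}
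\qquad\text{and}\qquad
a^{-1}*g=(a*g)^{-1}.
\end{equation}
For distinct $a,b\in\Us$,
\begin{equation}\label{eq:d}
d(a,b)=\left((ab^{-1})*\mu_b\right)b^{-1}=a\left((ab^{-1})*\mu_a\right).
\end{equation}
\end{lemma}

\pf
Write $\mu=\mu_a=v_1av_2$ with $v_1,v_2\in U_0$, and put
$a'=\mu^{-1}v_1\mu\in\Us$. Note that $w\in U_0$. We have
\[
\mu=v_1^{-1}\mu a'=av_2a'
\qquad\text{and}\qquad
\mu=a^{-1}\mu w=v_2a'w.
\]
The second equation says that $\mu=\mu_{a'}$, and so $a'=a$.
The uniqueness of the outer factors now gives $v_1=v_2=w$.
This proves~(\ref{eq:braid}), and also that $\infty w=0a^{-1}$.

The formula for even $g$ follows from the definition of $\mu_a$.
Let $g$ be odd, and put $c=g^{-1}wg\in\Us$. Conjugating $\mu_a=awa$ by $g$,
we obtain an odd element of $U_0cU_0$, which must be $\mu_c$. Since
$0c=\infty wg=0a^{-1}g$, we have $c=a^{-1}*g$.
This is the first formula in~(\ref{eq:special}). The second follows
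by applying the first to $a^{-1}$ and taking inverses.
The choice $g=\mu_a^{\pm1}$ gives
\[
a*\mu_a=a*\mu_a^{-1}=a^{-1}.
\]

By~(\ref{eq:braid}) we have $\mu_b^{-1}b\mu_b=b^{-1}\mu_bb^{-1}$.
Apply both sides to the line $0a$. The left side gives $0d(a,b)$,
computed with $g=\mu_b$, and we obtain the first equality in~(\ref{eq:d}).
The second follows from the first, because $d(a,b)=d(b,a)^{-1}$
by~(\ref{eq:special}).
\eop

By~(\ref{eq:equi}), the groups $U_x$ make $X$ a Moufang set. The second
formula in~(\ref{eq:special}) is the definition of a special Moufang set.
The following facts hold in every special Moufang set.
\begin{enumerate}
\item[(M1)] If $U$ contains an involution, then $U$ has exponent 2~\cite{dst}.
\item[(M2)] If $\mu_a^2$ acts trivially on $X$ for all $a\in\Us$, then $U$ is
abelian~\cite{dst}.
\item[(M3)] If $a\in\Us$ has finite order, then this order is a prime $r$,
and $a^t*\mu_a=a^{-1/t}$ for all $t\in\mathbf F_r\setminus\{0\}$
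\cite[Section 4]{ds}.
\item[(M4)] If $U$ does not have exponent 2, then its only characteristic
subgroups are $1$ and $U$~\cite{sw}.
\end{enumerate}
Formula~(\ref{eq:d}) and the next lemma are versions of identities
in~\cite{ds}. We give the short proof of the lemma in our notation.

\begin{lemma}\label{le:commute}
Suppose that $U$ has no involution. Then
\begin{equation}\label{eq:square}
(a^2*g)^2=a*g
\end{equation}
for all $a\in\Us$ and all odd $g$, and squaring is a bijection of $U$.
If $\mu_a$ and $\mu_b$ commute, then $b=a^{\pm1}$.
\end{lemma}

\pf
The definition of $d$, with $g=\mu_a$, gives $d(a^{-1},a)=a^2*\mu_a$.
By~(\ref{eq:special}) and~(\ref{eq:d}), this element also equals
$(a^2*\mu_a)^{-1}a^{-1}$. Therefore
\[
(a^2*\mu_a)^2=a^{-1}=a*\mu_a.
\]
Every odd $g$ is $\mu_a$ followed by an even collineation, and
(\ref{eq:square}) follows. Since $a\mapsto a*g$ permutes $\Us$,
squaring is injective and surjective.

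Suppose that $\mu_a$ and $\mu_b$ commute and that $b\neq a^{\pm1}$.
By~(\ref{eq:special}), each of $\mu_a^{\pm1}$ and $\mu_b^{\pm1}$ sends $a$
to $a^{-1}$ and $b$ to $b^{-1}$. Computing $x=d(a^{-1},b^{-1})$ with
$g=\mu_a$ and with $g=\mu_b$, we find
\[
x=(ab^{-1})*\mu_a=(ab^{-1})*\mu_b.
\]
Now~(\ref{eq:d}) gives $x^{-1}ax=b^{-1}$. The same argument with
$b^{-1}$ in place of $b$ gives $y\in U$ with $y^{-1}ay=b$.
The element $e=xy^{-1}$ conjugates $a$ to $a^{-1}$, and so
$(ea)^2=e^2$. Hence $a=1$, a contradiction.
\eop

\section{Perspectivities of order two}

We begin with the homologies.

\begin{theorem}\label{th:inv}
A projective plane of class I.6 has no homology of order $2$.
\end{theorem}

\pf
Suppose that there is one. Then $U$ contains an involution, and by (M1)
it is an elementary abelian 2-group. We have $|U|=|X|-1\geq 4$.
For $a\in\Us$, formula~(\ref{eq:braid}) shows that
$\mu_a=a^{-1}wa$ is an involution in $U_{0a}$. The only line of $X$ that
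it fixes is $0a$, and so
\begin{equation}\label{eq:fix}
b*\mu_a=b\quad\text{if and only if}\quad b=a.
\end{equation}

If $\sigma^2=1$, then $a\sigma$ is an involution outside $T$ that fixes
$\infty$ and has no fixed point in $F_\infty$. This contradicts
Lemma~\ref{le:baer}. Thus $\sigma^2\neq1$, and
$p\tau^3\neq p\tau^{\pm1}$ for all $p\in\Omega$.
By Lemma~\ref{le:sharp} we may define $f:\Omega\rightarrow\Us$ by
\[
p\mu_{f(p)}=p\tau^3.
\]
Since $\tau$ commutes with every $\mu_b$, it follows
from~(\ref{eq:special}) that
\[
f(p\tau)=f(p)\qquad\text{and}\qquad f(p\mu_b)=f(p)*\mu_b.
\]
By Lemma~\ref{le:sharp} and~(\ref{eq:fix}), the points of the half
opposite to $p$ at which $f$ takes the value $f(p)$ are precisely
$p\tau$, $p\tau^{-1}$, and $p\mu_{f(p)}$. Consequently, every value of
$f$ is taken exactly three times on each half.

For the rest of the proof we write $U$ additively.
Fix $p\in\Omega$, and let $a=f(p)$. For $b\in\Us\setminus\{a\}$ put
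\[
R(b)=\{x\in\Us: a*\mu_x=a*\mu_b\}.
\]
The element $c=a*\mu_b$ is a value of $f$ different from $a$.
By the preceding paragraph and Lemma~\ref{le:sharp}, the set
$R(b)$ has exactly three elements $b_1,b_2,b_3$. None of them equals $a$.
We shall show that
\begin{equation}\label{eq:sum}
b_1+b_2+b_3=0.
\end{equation}

Each involution $\mu_{b_i}$ interchanges $a$ and $c$. So does
$\mu_{b_j}\mu_{b_i}\mu_{b_j}=\mu_{b_i*\mu_{b_j}}$, and hence
$b_i*\mu_{b_j}\in R(b)$. If $i\neq j$, then~(\ref{eq:fix}) shows that this
element is neither $b_i$ nor $b_j$. Thus
\[
b_1*\mu_{b_2}=b_2*\mu_{b_1}=b_3.
\]
The second equality in~(\ref{eq:d}), applied to the pair $(x+y,y)$, gives
\begin{equation}\label{eq:shift}
x*\mu_{x+y}=x+x*\mu_y\qquad\text{for distinct $x,y\in\Us$.}
\end{equation}
With $u=b_1+b_2$ we therefore have
\[
b_1*\mu_u=b_1+b_3\qquad\text{and}\qquad b_2*\mu_u=b_2+b_3.
\]
We compute $d(b_1,u)$ in two ways. Its definition, with $g=\mu_u$, gives
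\[
d(b_1,u)=(b_1+b_3+u)*\mu_u=(b_2+b_3)*\mu_u=b_2,
\]
while~(\ref{eq:d}) gives
\[
d(b_1,u)=b_2*\mu_u+u=b_1+b_3.
\]
This proves~(\ref{eq:sum}) for every $b\in\Us\setminus\{a\}$.

By~(\ref{eq:shift}) we have $a*\mu_{a+b_i}=a+c$ for $i=1,2,3$, and so
\[
R(a+b)=\{a+b_1,\,a+b_2,\,a+b_3\}.
\]
The sum of these three elements is $a\neq 0$. This
contradicts~(\ref{eq:sum}) for $a+b$.
\eop

Lemma~\ref{le:commute} is now available. We also need the classical
presentation
\[
\langle a,w : a^3=1,\ awa=waw\rangle\cong \mathrm{SL}_2(3),
\]
in which $awa$ has order 4. Together with~(\ref{eq:braid}), it shows that
\begin{equation}\label{eq:three}
\mu_a^4=1\qquad\text{if $a$ has order 3.}
\end{equation}

\begin{theorem}\label{th:ela}
The elations of a projective plane of class I.6 form an elementary
abelian group $T$ of order $2$ or $4$. If the order is $4$, then $U$
contains an element of order $3$.
Any two affine points that are not collinear with $P$ lie, together
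with $P$ and $L$, in a subplane of order $2$.
\end{theorem}

\pf
Let $S$ be an abelian subgroup of $T$ with $\sigma\in S$ and $|S|\geq3$.
We shall prove that $S$ is elementary abelian of order 4 and that $U$
has an element of order 3.

The group $S$ is central in the group $H$ generated by $S$ and the
elements $\mu_a$. Choose $p\in F_\infty$, let $K$ be its stabilizer in $H$,
and let $C$ be the centralizer of $K$ in $U$. Every $k\in K$ is even, and
\[
p\mu_bk=pk^{-1}\mu_bk=p\mu_{b*k}.
\]
By Lemma~\ref{le:sharp}, the group $K$ fixes $p\mu_b$ if and only if
$b\in C$. In that case $K$ centralizes $\mu_b$.

The orbit $O=p\tau S$ has $|S|$ points, contains $p\tau^{\pm1}$,
and is fixed pointwise by $K$. Hence $p\mu_a\in O$ for some
$a\in C\setminus\{1\}$.

Let $b$ be any element of $C\setminus\{1\}$, and suppose that
$p\mu_bt=p\mu_c$ with $t\in S$ and $c\in\Us$. Then
$\mu_bt\mu_c^{-1}$ lies in $K$ and commutes with $\mu_b$. It follows that
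$\mu_c$ commutes with $\mu_b$, and $c=b^{\pm1}$ by
Lemma~\ref{le:commute}. Lemma~\ref{le:sharp} now yields
\begin{equation}\label{eq:orbit}
p\mu_bS\subseteq\{p\mu_b,\ p\mu_b^{-1},\ p\tau,\ p\tau^{-1}\}.
\end{equation}
This orbit has at least three points. It therefore contains $p\tau$ or
$p\tau^{-1}$, and so it equals $O$. Comparing with~(\ref{eq:orbit}) for $b=a$, we see that
$C=\{1,a,a^{-1}\}$. Since $C$ is a group without involutions, $a$ has
order 3, and
\[
|S|=|O|=4.
\]

Write $p\mu_a=p\tau t$ with $t\in S$. Since $\mu_a$ commutes with $\tau$
and $t$, we have $p\mu_a^j=p\tau^jt^j$ for all $j$.
For $j=4$, formula~(\ref{eq:three}) and $t^4=1$ give $\sigma^2=1$.
Lemma~\ref{le:sharp} then shows that $t\notin\{1,\sigma\}$.
It also shows that $p\mu_a^2\neq p$, that is, $t^2\neq\sigma$.
Hence $S$ is not cyclic, and our assertion about $S$ is proved.

By Lemma~\ref{le:sigma}, the group $\langle\sigma,t\rangle$ is abelian
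for every $t\in T$. It follows that $T$ has exponent 2, and so $T$ is abelian.
If $|T|>2$, we may take $S=T$. This proves the statements about $T$.

Finally, let $q$ and $q'$ be affine points on different lines of $X$.
In the quadrangle $q,q\sigma,q',q'\sigma$, one pair of opposite sides meets
at $P$. In each of the other two pairs the sides are interchanged by
$\sigma$, and so they meet on $L$. The three diagonal points lie on $L$,
and the quadrangle generates a subplane of order 2.
\eop

\section{Abelian and periodic homology groups}

\begin{theorem}\label{th:abel}
Let $U$ be one of the groups $U_x$ in a projective plane of class I.6.
Then either
\begin{enumerate}
\item[(i)] $U$ is an elementary abelian $3$-group, or
\item[(ii)] $U$ is perfect, has trivial center, and contains an element of
infinite order.
\end{enumerate}
\end{theorem}

\pf
By Theorem~\ref{th:inv} and (M4), the group $U$ is either abelian, or
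perfect with trivial center. It suffices to prove that $U$ is abelian if
it is periodic, and that $U$ has exponent 3 if it is abelian.

Suppose that $U$ is periodic. Let $a\in\Us$. Its order is an odd prime $r$,
and we claim that $\mu_a^4=1$. By~(\ref{eq:three}) we may assume that
$r\geq 5$. By (M3), the group
\[
M=\langle a,\mu_a\rangle=\langle a,w\rangle
\]
preserves the set $\{\infty\}\cup 0\langle a\rangle$ and induces
$\mathrm{PSL}_2(r)$ on it. An element $k$ of the kernel is even and
satisfies $a*k=a$, so it commutes with $a$ and $\mu_a$.
Thus the kernel is central in $M$.
The generators $a$ and $w$ are conjugate in $M$, and an element that
induces $t\mapsto4t$ on the projective line conjugates $a$ to $a^4$.
Hence $M$ is perfect. The Schur multiplier of $\mathrm{PSL}_2(r)$ has
order 2, so the kernel has order at most 2. It contains $\mu_a^2$,
and the claim follows.

Since $a\neq a^{-1}$, Lemma~\ref{le:sharp} shows that $\mu_a^2$ fixes
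no point of $F_\infty$. By Lemma~\ref{le:baer}, we have $\mu_a^2\in T$.
This holds for all $a\in\Us$, and $U$ is abelian by (M2).

Now suppose that $U$ is abelian, and write it additively.
Identify $X\setminus\{\infty\}$ with $U$.
Let $\delta$ and $\nu$ be the permutations of $X$ that fix $\infty$ and act on
$U$ as multiplication by $2$ and by $-1$.
By~(\ref{eq:square}) and~(\ref{eq:special}), every odd $g$ satisfies
\[
\delta g\delta=g\qquad\text{and}\qquad \nu g\nu=g\qquad\text{on $X$.}
\]
Both permutations normalize the group induced by $U$, and hence also the group
induced by $U_0=g^{-1}Ug$. The definition of $\mu_b$ therefore gives
\begin{equation}\label{eq:scalar}
\mu_{2b}=\delta^{-1}\mu_b\delta=\mu_b\delta^2
\qquad\text{and}\qquad
\mu_{-b}=\nu\mu_b\nu=\mu_b\qquad\text{on $X$.}
\end{equation}
If some $b\in\Us$ has order 3, then $2b=-b$ and~(\ref{eq:scalar}) gives
$\delta^2=1$. In this case $U$ has exponent 3.

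Suppose that $U$ has no element of order 3.
Then $T=\{1,\sigma\}$ by Theorem~\ref{th:ela}.
Choose $a\in\Us$, and put $h=\mu_a^{-1}\mu_{2a}$.
By~(\ref{eq:scalar}),
\[
\mu_bh\in\{\mu_{2b},\ \mu_{2b}\sigma\}\qquad\text{for all $b\in\Us$.}
\]
Let $p\in\Omega$, and let $F$ be the half opposite to $p$. The set
\[
E=\{p\tau,p\tau^{-1}\}=\{p\tau,p\tau\sigma\}
\]
is invariant under $\sigma$, and by Lemma~\ref{le:sharp} its complement
in $F$ consists of the points $p\mu_b$. Hence the permutation $h$ of $F$
maps $F\setminus E$ into itself. Since $E$ is finite, $Eh=E$.
It follows that
\[
ph\in\{p,p\sigma\}\qquad\text{for all $p\in\Omega$.}
\]
By~(\ref{eq:scalar}), the element $\mu_a^2=\mu_a\mu_{-a}^{-1}$ lies in $T$.
It is nontrivial, and so $\mu_{-a}=\mu_a\sigma$. Therefore
\[
p\mu_{2a}=p\mu_ah\in\{p\mu_a,\ p\mu_{-a}\}.
\]
Lemma~\ref{le:sharp} gives $2a=\pm a$, so that $a$ has order 3.
This contradiction proves the theorem.
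\eop

\section{Open problems}

By Theorem~\ref{th:abel}, class I.6 is empty if the first two of the
following problems have negative answers.

\begin{enumerate}
\item
Is there a plane of class I.6 in which $U$ is an elementary abelian
3-group? By Yaqub's theorem~\cite{yaqu}, the group must be infinite.
The last argument in the proof of Theorem~\ref{th:abel} gives no
information here, because every nonzero scalar has square 1.

\item
Is there a plane of class I.6 in which $U$ is nonabelian?
Its Moufang set would be a counterexample to the conjecture that
special Moufang sets have abelian root groups. By
Theorem~\ref{th:abel}, it would be enough to prove this conjecture for
root groups that contain an element of infinite order. By the proof of
that theorem, it would also be enough to show that the collineations
$\mu_a$ satisfy $\mu_a^4=1$.

\item
Can the value $|T|=4$ be removed from Theorem~\ref{th:ela}?
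An argument for this has to use the inequality $|X|\geq5$. The plane of
order 4 admits a bijection $x\mapsto P_x$ that is preserved by all the
groups $U_x$, and it has four elations with center $P$ and axis $L$.
\end{enumerate}

\end{document}
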